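\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\OO{\mathcal O}
\newcommand\PC{\mathcal P}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\HH{\operatorname{H}}
\newcommand\M{\operatorname{M}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\mult{\operatorname{mult}}

\title[Torus fixed loci for plane sheaves]{Torus fixed loci in the moduli spaces of plane sheaves of arbitrary multiplicity}
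\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected components of the torus fixed locus of the moduli space of stable sheaves on $\PP^2$ with Hilbert polynomial $dm+\chi$, for all coprime $d$ and $\chi$. A component is determined by the box diagram of its sheaves, and its Poincar\'e polynomial is an explicit finite sum. Every fine moduli space of representations of an acyclic quiver is one of these components, for all large $d$ and all $\chi$ prime to $d$.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime integers $d \ge 1$ and $\chi$, and write $\M(d,\chi)$ for the moduli space of stable sheaves on the complex projective plane with Hilbert polynomial $dm+\chi$. It is a smooth projective variety of dimension $d^2+1$ \cite{lepotier}. The two-dimensional torus $T$ of $\PP^2$ acts on it. We describe the fixed locus of this action for all $d$ and $\chi$.

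A fixed sheaf carries an equivariant structure, which is unique up to a character. Its \emph{diagram} records the dimensions of the weight spaces of its sections over the three invariant affine charts. Changing the equivariant structure translates the diagram. A \emph{strip} is an equivariant line bundle on an invariant line. To each diagram $\alpha$ we attach in \eqref{eq:P} a rational function $P_\alpha(q)$. It is a finite sum over the ways of cutting $\alpha$ into strips.

\begin{theorem}
\label{thm:components}
The connected components of $\M(d,\chi)^T$ are in bijection with the translation classes of diagrams $\alpha$ that have Hilbert polynomial $dm+\chi$ and satisfy $P_\alpha \neq 0$. The component $Y_\alpha$ consists of all stable sheaves with diagram $\alpha$, and its Poincar\'e polynomial is $P_\alpha(x^2)$.
\end{theorem}

Our second result concerns the varieties that occur. By a \emph{fine quiver moduli space} we mean a non-empty moduli space, in the sense of King \cite{king}, of representations of a finite acyclic quiver, such that the dimension vector is indivisible and every semi-stable representation is stable. These are smooth projective varieties. Among them are Grassmannians, flag varieties of type A, the Kronecker moduli spaces with coprime dimension vector, the quotients of $(\PP^n)^k$ by $\operatorname{PGL}(n+1)$ for generic weights, and all products of these.

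\begin{theorem}
\label{thm:universal}
Let $X$ be a fine quiver moduli space. There is an integer $d_0$ such that, for every $d \ge d_0$ and every $\chi$ prime to $d$, some connected component of $\M(d,\chi)^T$ is isomorphic to $X$.
\end{theorem}

The Euler characteristic of $\M(d,1)$ is, up to sign, Katz's genus zero Gopakumar--Vafa invariant of local $\PP^2$ \cite{katz}, and this motivated the study of the fixed loci. Kool \cite{kool} described equivariant sheaves by their weight spaces and divided the fixed loci according to the diagram, which he calls the characteristic function. Choi and Maican \cite{choi-maican} found $180$ points and $6$ projective lines in $\M(4,1)^T$. They remarked that their case by case method applies in principle to higher multiplicity. Multiplicity five was treated by Maican \cite{maican51, maican53} and by Yuan \cite{yuan}. For instance, $\M(5,3)^T$ consists of $1329$ points, $174$ lines and three rational surfaces. The Betti numbers of $\M(d,\chi)$ itself are by now accessible by other means \cite{bousseau, maulik-shen, guo-wu, zhao}. These methods do not describe the fixed components, and we know of no description for $d \ge 6$.

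For vector bundles, Klyachko's filtrations lead directly to representations of subspace quivers, as used by Weist \cite{weist}. In Theorem \ref{thm:universal} both the quiver and its stability condition are arbitrary, although the torus has rank two and there is no choice of stability for the sheaves.

Section \ref{review} contains preliminaries. We prove Theorem \ref{thm:components} in Section \ref{fixed_locus_1}, by adapting known techniques. Connectedness follows from Mukai's argument, in the form given in \cite{kls}. The formula combines a count by splitting types, like that of \cite{mozgovoy-schiffmann} for Higgs bundles on $\PP^1$, with Reineke's solution of the Harder--Narasimhan recursion \cite{reineke_hn}. A related computation for Nakajima varieties is in \cite{numpaque}. Section \ref{representation} gives the weights of the tangent spaces. In Section \ref{fixed_locus_2} we prove Theorem \ref{thm:universal}. We arrange line bundles on very thick lines so that their equivariant extension groups form a prescribed quiver. The main point is that a destabilizing subsheaf of an iterated extension of these bundles must be close to a subrepresentation.

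Yuan \cite{yuan} used the fixed locus to pave $\M(d,\chi)$ by affine spaces for $d \le 5$, and conjectured that a paving exists for every $d$. We do not prove this conjecture. Theorem \ref{thm:universal} shows that its equivariant form contains Reineke's conjecture \cite{reineke_survey} on cell decompositions, for acyclic quivers. Call a paving \emph{linear} if each cell is $T$-invariant and equivariantly isomorphic to a representation of $T$. The fixed locus of such a cell is an affine space, so a linear paving induces a paving of every fixed component. This gives the following.

\begin{corollary}
Suppose that for infinitely many $d$ there is a $\chi$ prime to $d$ such that $\M(d,\chi)$ has a linear paving. Then every fine quiver moduli space has a paving by affine spaces.
\end{corollary}

\section{A review of equivariant sheaves on the plane}
\label{review}

We take $T = (\CC^*)^3/\CC^*$ and grade $\CC[x_0,x_1,x_2]$ by $\ZZ^3$, with $\deg x_c = e_c$. For $u \in \ZZ^3$ put $|u| = u_0+u_1+u_2$. Inequalities between vectors are meant coordinatewise. The character group of $T$ is $\Lambda = \{ m \in \ZZ^3 \mid |m| = 0 \}$. Let $L_c = \{ x_c = 0\}$, and let $U_c$ be its complement.

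Equivariant coherent sheaves are the sheaves associated to finitely generated $\ZZ^3$-graded modules. The free module with one generator in degree $u$ gives an equivariant line bundle $\OO_u$ of degree $-|u|$. We write $\Ext_T^i$ for the invariant part of $\Ext^i$, and we put
\[
\langle \F, \G \rangle = \sum_i (-1)^i \dim \Ext^i_T(\F,\G).
\]
From the cohomology of line bundles we get
\begin{equation}
\label{eq:euler}
\langle \OO_v, \OO_u \rangle =
\begin{cases}
1 & \text{if $v \ge u$, or if $v_c < u_c$ for $c = 0,1,2$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}

The diagram of $\F$ is the triple of functions $m \mapsto \dim \Gamma(U_c,\F)_m$ on $\Lambda$. It is additive in exact sequences. A resolution of $\F$ by the bundles $\OO_u$ gives a Laurent polynomial $f = \sum \pm t^u$. If we identify $\Lambda$ with $\ZZ^2$ by dropping the coordinate $c$, then $\Gamma(U_c,\F)$ has character $f|_{t_c=1}/\prod_{j \neq c}(1-t_j)$. Hence the diagram determines $f$ modulo $(1-t_0)(1-t_1)(1-t_2)$, which is the class of the exact Koszul complex. So the Hilbert polynomial and the form $\langle\ ,\ \rangle$ depend only on diagrams, and the form is computed by \eqref{eq:euler}.

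From now on, pure means pure of dimension one. The slope of a pure sheaf is $\mu = \chi/\mult$, where $\mult$ is the multiplicity. By Serre duality,
\begin{equation}
\label{eq:ext2}
\Ext^2(\F,\G) = 0 \quad \text{if $\F$ and $\G$ are semi-stable and $\mu(\F) \le \mu(\G)$}.
\end{equation}
The Harder--Narasimhan filtration of an equivariant sheaf is equivariant, because it is unique.

Put $\sigma = x_0x_1x_2$ and $\F\{r\} = \F \otimes \OO_{(-r,-r,-r)}$. Then $\sigma^r \colon \F \to \F\{r\}$ is equivariant for $r \ge 0$. For subsheaves $\G, \G' \subset \F$ we write $\sigma^r \G \subset \G'$ if this map sends $\G$ into $\G'\{r\}$.

A \emph{band} of direction $c$ and width $N \ge 1$ is a sheaf
\[
\E(c,u,N) = \operatorname{Coker}\big( x_c^N \colon \OO_{u+Ne_c} \to \OO_u \big).
\]
It is a line bundle on the $N$-fold line $L_c$. Its \emph{centre} is $p = u + \frac{N}{2}e_c$, and its Euler characteristic is $N(\frac32 - |p|)$. Twisting by $\{r\}$ subtracts $(r,r,r)$ from the centre. The strips are the bands $S(c,u) = \E(c,u,1)$.

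\begin{lemma}
\label{lem:ext}
Let $\E$, $\E'$ be bands with directions $c$, $c'$, widths $2n$, $2n'$ and centres $p$, $p'$. Put $\Delta = p'-p$.
\begin{enumerate}
\item Let $c \neq c'$. Then $\Ext^i_T(\E,\E') = 0$ for $i \neq 1$. The space $\Ext^1_T(\E,\E')$ has dimension one if
\[
-n < \Delta_c \le n \qquad \text{and} \qquad -n' < \Delta_{c'} \le n',
\]
and is zero otherwise. The map $\sigma^r \colon \Ext^1_T(\E,\E') \to \Ext^1_T(\E,\E'\{r\})$ is bijective whenever both spaces are non-zero.
\item Let $c = c'$. Then all $\Ext^i_T(\E,\E')$ vanish if $|\Delta_c| < |n-n'|$, or if $|\Delta_c| > n+n'$, or if one of the other two coordinates of $\Delta$ is positive and one is negative.
\item We have $\Hom_T(\E,\E) = \CC$ and $\Ext^i_T(\E,\E) = 0$ for $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\E = \E(c,u,2n)$ and $\E' = \E(c',u',2n')$. We must find the invariant hypercohomology of the complex
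\[
x_c^{2n} \colon \E' \otimes \OO_u^{-1} \to \E' \otimes \OO_{u+2ne_c}^{-1}.
\]
If $c \neq c'$, this map is injective. Its cokernel is supported at a point and is a twist of $\CC[x_c,x_{c'}]/(x_c^{2n}, x_{c'}^{2n'})$. The invariant part is spanned by $x_c^{n-\Delta_c}x_{c'}^{n'-\Delta_{c'}}$, read as zero if an exponent is negative. Multiplication by $\sigma^r$ raises both exponents by $r$. This proves (1).

Let $c = c'$. The invariant cohomology of $\E' \otimes \OO_v^{-1}$ vanishes unless $v_c$ lies in $[u'_c, u'_c+2n')$. In that range it is a weight space of the cohomology of a line bundle on $\PP^1$. It is $\CC$ in degree $0$ if the other two coordinates of $v-u'$ are non-negative, $\CC$ in degree $1$ if both are negative, and zero otherwise. Within the range, powers of $x_c$ induce isomorphisms. In the first two cases of (2), the numbers $u_c$ and $u_c+2n$ are both inside the range or both outside it. In the third case both terms have no invariant cohomology. In (3) only the first term contributes.
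\end{proof}

\section{Torus fixed locus I}
\label{fixed_locus_1}

Let $\alpha$ be a diagram with Hilbert polynomial $dm+\chi$, and consider the stack of stable equivariant sheaves with diagram $\alpha$. It is smooth by \eqref{eq:ext2}, and its automorphism groups are the scalars. The scalars act on $\det R\Gamma(\F(k))$ with weight $dk+\chi$, so the stack has a line bundle of weight one. It is therefore of the form $Y_\alpha \times B\CC^*$, where $Y_\alpha$ is a smooth algebraic space carrying a universal equivariant sheaf.

By \cite[Proposition 4.4]{kool}, every fixed stable sheaf admits an equivariant structure. Two such structures on a simple sheaf differ by a character, and a non-zero character changes the diagram. So the map $Y_\alpha \to \M(d,\chi)^T$ is injective. It is an open immersion, because both sides are smooth with tangent space $\Ext^1_T(\F,\F)$. As $\alpha$ runs through the translation classes, the images partition the fixed locus. Hence $Y_\alpha$ is a union of fixed components, each of dimension $1 - \langle \alpha, \alpha \rangle$.

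\begin{proposition}
\label{prop:connected}
The variety $Y_\alpha$ is connected or empty.
\end{proposition}

\begin{proof}
Let $Y$ be a component, let $n = \dim Y$, and let $\mathcal U$ be the universal sheaf on $Y \times \PP^2$. For an equivariant sheaf $\G$ on $\PP^2$, let $C_\G$ be the invariant part of the derived direct image of $R{\mathcal Hom}(\G, \mathcal U)$ on $Y$. It is a perfect complex, and its class in $K(Y)$ depends only on the diagram of $\G$.

Suppose that $[\G] \in Y$ and $[\G'] \in Y_\alpha \setminus Y$. By stability and \eqref{eq:ext2}, $C_{\G'}$ is a vector bundle $W$ of rank $n-1$ placed in degree one. In particular $n \ge 1$. Similarly, $C_\G$ is represented by a map of vector bundles $W_0 \to W_1$, whose ranks differ by $n-1$, and which fails to be injective on fibres exactly at $[\G]$. This degeneracy locus has the expected codimension $n$. By the Porteous formula \cite[Theorem 14.4]{fulton}, $c_n(W_1-W_0)$ has positive degree. But it equals $c_n(W) = 0$.
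\end{proof}

We now write down the formula. For strips $S = S(c,u)$ and $S' = S(c',u')$ put
\[
\kappa(S,S') =
\begin{cases}
-1 & \text{if $c = c'$, $\ u'_c = u_c$, $\ u' \le u$}, \\
\phantom{-}1 & \text{if $c = c'$, $\ u'_c = u_c+1$, $\ u' \le u+e_c$}, \\
\phantom{-}1 & \text{if $c < c'$, $\ u'_c = u_c+1$, $\ u'_{c'} = u_{c'}$}, \\
\phantom{-}0 & \text{otherwise}.
\end{cases}
\]
A \emph{cutting} of a diagram $\beta$ is a family of integers $n_S \ge 0$ such that $\bigoplus S^{\oplus n_S}$ has diagram $\beta$. There are only finitely many cuttings. Indeed, the number of strips is $\mult(\beta)$, their vectors $u$ are bounded below by the support of $\beta$, and the sum of the numbers $1-|u|$ is $\chi(\beta)$. Summing over all cuttings, define
\begin{equation}
\label{eq:A}
A_\beta(q) = \sum_{(n_S)} \frac{q^{\sum_{S,S'} \kappa(S,S')\, n_S n_{S'}}}{\prod_S (1-q^{-1})(1-q^{-2}) \cdots (1-q^{-n_S})}.
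\end{equation}
Then put
\begin{equation}
\label{eq:P}
P_\alpha(q) = (q-1) \sum_{\alpha = \alpha_1 + \dots + \alpha_k} (-1)^{k-1}\, q^{-\sum_{i<j} \langle \alpha_j, \alpha_i \rangle} A_{\alpha_1}(q) \cdots A_{\alpha_k}(q).
\end{equation}
This sum runs over the sequences of non-zero diagrams, each admitting a cutting, such that $\mu(\alpha_1 + \dots + \alpha_i) > \mu(\alpha)$ for $1 \le i < k$. It is finite, since cuttings of the $\alpha_i$ add up to a cutting of $\alpha$.

We compute in the Grothendieck ring of stacks with affine stabilizers, and we let $q$ be the class of the affine line. We use two standard facts, see \cite{bridgeland}. First, a morphism that is an equivalence on groupoids of $\CC$-points preserves classes. Second, suppose that $\Ext^2_T(\F,\G) = 0$ for all $\F$ in a stack $\mathfrak X$ and all $\G$ in a stack $\mathfrak X'$, with fixed diagrams $\beta$ and $\beta'$. The stack of extensions $0 \to \G \to \mathcal H \to \F \to 0$ has fibres $[\Ext^1_T/\Hom_T]$ over $\mathfrak X \times \mathfrak X'$, and its class is $q^{-\langle \beta, \beta' \rangle}[\mathfrak X][\mathfrak X']$.

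\begin{proposition}
\label{prop:pure}
The stack of pure equivariant sheaves with diagram $\beta$ is of finite type and has class $A_\beta(q)$.
\end{proposition}

We prove this by first counting the sheaves supported on one line.

\subsection{Case 1. Sheaves supported on a line}
Let $\F$ be supported, as a set, on $L_c$. The $c$-th coordinate of the grading decomposes $\F$ into finitely many \emph{layers} $\F_s$, $s \in \ZZ$. Each layer is an equivariant coherent sheaf on the projective line of the other two variables. Giving $\F$ is the same as giving the layers together with arbitrary maps $x_c \colon \F_s \to \F_{s+1}$ that preserve the other two gradings.

The sheaf $\F$ is pure if and only if all layers are locally free. An equivariant bundle on $\PP^1$ is a sum of equivariant line bundles, with unique multiplicities. So the layers define a cutting $(n_S)$, in which $\F_s$ is the sum of the strips with $u_c = s$. The sheaves with a given cutting are parametrized by the quotient stack
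\[
\Big[ \bigoplus_s \Hom(\F_s, \F_{s+1}) \Big/ \prod_s \Aut(\F_s) \Big],
\]
where all maps are graded. The vector space has dimension $\sum n_Sn_{S'}$, summed over the pairs in the second line of the definition of $\kappa$. The group is an extension of $\prod \operatorname{GL}(n_S)$ by a unipotent group. Its dimension is $\sum n_Sn_{S'}$, summed over the pairs in the first line. So the class of the quotient is the term of \eqref{eq:A} indexed by $(n_S)$.

\subsection{Case 2. Arbitrary support}
A pure equivariant sheaf $\F$ is supported on $L_0 \cup L_1 \cup L_2$. Let $\F'' \subset \F'$ be its largest subsheaves supported on $L_2$ and on $L_1 \cup L_2$. Then $\F/\F'$, $\F'/\F''$ and $\F''$ are pure or zero, and are supported on $L_0$, $L_1$ and $L_2$. Conversely, an iterated extension of three such sheaves is pure, and its filtration is the one just described.

Between pure sheaves whose supports have no common component, $\Hom$ vanishes, and so does $\Ext^2$ by Serre duality. Hence the extensions contribute a power of $q$, whose exponent is
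\[
-\sum \langle S, S' \rangle\, n_S n_{S'},
\]
summed over strips $S$ on $L_c$ and $S'$ on $L_{c'}$ with $c<c'$. For such a pair, $-\langle S,S' \rangle = \kappa(S,S')$ by Lemma \ref{lem:ext}(1). This proves Proposition \ref{prop:pure}.

\subsection{Semi-stable sheaves}
Let $B_\beta$ be the class of the stack of semi-stable equivariant sheaves with diagram $\beta$. Consider formal sums of symbols $\mathbf z^\beta$, indexed by the diagrams that admit a cutting, with the product
\[
\mathbf z^\beta \mathbf z^{\beta'} = q^{-\langle \beta', \beta \rangle} \mathbf z^{\beta+\beta'}.
\]
Put $A = \sum A_\beta \mathbf z^\beta$. By Proposition \ref{prop:pure}, the Harder--Narasimhan filtration and \eqref{eq:ext2}, $A$ is the product of the series $1 + \sum_{\mu(\beta) = \tau} B_\beta \mathbf z^\beta$, in order of decreasing $\tau$.

Write $A = A_+A_-$, where $A_+$ collects the factors with $\tau > \mu(\alpha)$. Let $\Pi$ be the projection onto the terms of slope greater than $\mu(\alpha)$. The series $Z = A_+^{-1}$ satisfies $Z-1 = \Pi(Z)$ and $\Pi(ZA) = 0$. Therefore $Z = 1 - \Pi(Z(A-1))$. By iteration,
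\[
Z = \sum (-1)^k A_{\alpha_1} \mathbf z^{\alpha_1} \cdots A_{\alpha_k} \mathbf z^{\alpha_k},
\]
summed over the sequences all of whose non-empty partial sums have slope greater than $\mu(\alpha)$. The coefficient of $\mathbf z^\alpha$ in $A_- = ZA$ is $B_\alpha$, and the coefficient of $\mathbf z^\alpha$ in $Z$ is zero. So $B_\alpha$ is the coefficient of $\mathbf z^\alpha$ in $Z(A-1)$, and
\[
[Y_\alpha] = (q-1)B_\alpha = P_\alpha(q).
\]
Now apply the virtual Poincar\'e polynomial, which sends $q$ to $x^2$. Since $Y_\alpha$ is smooth and projective, its Poincar\'e polynomial is $P_\alpha(x^2)$. In particular, $Y_\alpha$ is empty exactly when $P_\alpha = 0$. With Proposition \ref{prop:connected}, this proves Theorem \ref{thm:components}.

\begin{example}
Let $\alpha$ be the diagram of the structure sheaf of $L_0 \cup L_1$. Its cuttings are $S(0,0)+S(1,e_0)$ and $S(1,0)+S(0,e_1)$, so $A_\alpha = (q+1)/(q-1)^2$. Each cutting also gives one sequence with $k=2$ in \eqref{eq:P}, for which $\langle \alpha_2, \alpha_1 \rangle = 0$. Thus $P_\alpha = (q+1-2)/(q-1) = 1$, and $Y_\alpha$ is a point.
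\end{example}

\section{Torus representation of the tangent spaces}
\label{representation}

For $m \in \Lambda$, let $\alpha[m]$ be the translate of $\alpha$ obtained by tensoring with $\OO_m$. At a point $[\F] \in Y_\alpha$, the weight $m$ part of the tangent space of $\M(d,\chi)$ is $\Ext^1_T(\F \otimes \OO_m, \F)$. For $m \neq 0$ its dimension is $-\langle \alpha[m], \alpha \rangle$, by simplicity and \eqref{eq:ext2}. Put
\[
\operatorname{ind}(\alpha) = -\sum_{m \succ 0} \langle \alpha[m], \alpha \rangle,
\]
where $\succ$ is the lexicographic order on $\Lambda$. Only finitely many weights occur on $\M(d,\chi)^T$, so some one-parameter subgroup is positive on the occurring weights $m \succ 0$ and negative on the occurring weights $m \prec 0$. Bia{\l}ynicki-Birula's theorem \cite{bb} and Theorem \ref{thm:components} now give the localization formula in every multiplicity.

\begin{proposition}
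\label{prop:total}
The Poincar\'e polynomial of $\M(d,\chi)$ is $\sum_\alpha x^{2\operatorname{ind}(\alpha)} P_\alpha(x^2)$, where $\alpha$ runs over the translation classes of diagrams with Hilbert polynomial $dm+\chi$.
\end{proposition}

The sum can be restricted to an explicit finite set. Let $\F$ be stable and equivariant, of slope $\mu$. A non-zero section of $\F(k)$ generates the structure sheaf of a curve of degree at most $d$, so it exists only if $\mu + k \ge (3-d)/2$. By duality \cite{maican_duality}, $\HH^1(\F(k)) \neq 0$ only if $\mu+k \le (d-3)/2$. By Castelnuovo--Mumford regularity, the minimal generators and relations of $\bigoplus_k \HH^0(\F(k))$ have total degrees between $(3-d)/2-\mu$ and $(3+d)/2-\mu$. So the minimal presentation is a square matrix of size at most $d$, whose entries are scalar multiples of monomials of degree at most $d$. The non-zero entries connect all rows and columns, because $\F$ is indecomposable. Hence the multidegrees of the generators and relations differ by at most $2d^2$ in each coordinate.

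\section{Torus fixed locus II}
\label{fixed_locus_2}

In this section we prove Theorem \ref{thm:universal}. Let $X$ be the fine moduli space given by a quiver $Q_X$, a dimension vector $\gamma_X$ with positive entries, and an integral linear form $\theta_X$ with $\theta_X(\gamma_X) = 0$. A representation is stable if $\theta_X$ is negative on all its proper non-zero subrepresentations. The variety $X$ is irreducible and projective, and its dimension is $1$ minus the value of the Euler form on $(\gamma_X, \gamma_X)$ \cite{king, reineke_survey}. Twisting by $\OO(1)$ gives an equivariant isomorphism $\M(d,\chi) \simeq \M(d,\chi+d)$, so we assume that $0 \le \chi < d$.

\subsection{Enlarging the quiver}
\label{enlarging}
Replace each vertex $i$ of $Q_X$ by an arrow $i^- \to i^+$, and each arrow $h \colon i \to j$ by the three arrows
\[
i^- \to h^+ \leftarrow h^- \to j^+.
\]
The result is a bipartite quiver without multiple arrows. Call its sources $y_1, \dots, y_k$ and its sinks $z_1, \dots, z_k$. Now replace each of its arrows $y_i \to z_j$ by a path
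\[
y_i \to a_{ij} \to b_{ij} \to z_j.
\]
Denote the resulting acyclic quiver by $Q$. We recover $Q_X$ from $Q$ by contracting a forest of arrows. The forest contains all arrows except one in each of the paths from $h^-$ to $j^+$. It has one tree for each vertex of $Q_X$, and each tree has at least four vertices.

A representation of $Q_X$ gives a representation of $Q$, with identity maps along the forest. This functor is fully faithful and preserves the Euler form. Let $\gamma = (\gamma_v)$ be the image of $\gamma_X$. Choose an integral linear form $\theta'$ whose coefficients add up, on each tree, to the corresponding coefficient of $\theta_X$. Put
\[
\theta(\eta) = \theta'(\eta) - R \sum_{v \to w \text{ in the forest}} (\eta_w - \eta_v),
\]
where $R$ is an integer greater than $\sum |\theta'_v| \gamma_v$.

The image $V$ of a stable representation is $\theta$-stable. Indeed, for a subrepresentation of $V$ all terms of the sum are non-negative. If one of them is positive, then $\theta$ is negative by the choice of $R$. If all vanish, the subrepresentation comes from $Q_X$. Note that $\theta(\gamma) = 0$, and that $\theta \neq 0$ because $V$ is not simple.

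\subsection{A configuration of bands}
\label{configuration}
We first fix a model, consisting of a direction, a centre and a width $\ell_v$ for each vertex $v$ of $Q$:
\[
\begin{array}{|c|c|c|c|}
\hline
\text{vertex} & \text{direction} & \text{centre} & \text{width} \\
\hline
y_i & 0 & (0,\ 10i,\ -10i) & 60k+4i \\
z_j & 0 & (0,\ -10j,\ 10j) & 60k+4j+2 \\
a_{ij} & 1 & (-10i-10j,\ 10i+1,\ 10j-1) & 2 \\
b_{ij} & 2 & (-10i-10j-1,\ 10i+2,\ 10j-1) & 2 \\
\hline
\end{array}
\]
In the notation of Lemma \ref{lem:ext}, the model has the following properties.
\begin{itemize}
\item[(M1)] For each arrow of $Q$, with unprimed tail and primed head, one of the inequalities $\Delta_c \le n$, $\Delta_{c'} \le n'$ is an equality. The other three inequalities of Lemma \ref{lem:ext}(1) are strict.
\item[(M2)] Two non-adjacent vertices with different directions satisfy $|\Delta_c| > n$ or $|\Delta_{c'}| > n'$.
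\item[(M3)] Two distinct vertices with the same direction satisfy one of the conditions of Lemma \ref{lem:ext}(2).
\end{itemize}

To check (M1) and (M2), note that the $0$-th coordinate of every centre has absolute value at most $20k+1$. We have $\Delta_1 = 10(i'-i)+1$ for the pair $(y_i, a_{i'j})$, and $\Delta_2 = 10(j'-j)+1$ for the pair $(b_{ij}, z_{j'})$. For $(a_{ij}, b_{i'j'})$ we have $\Delta_1 = 10(i'-i)+1$ and $\Delta_2 = 10(j'-j)$. The pairs $(y,b)$ have $\Delta_2 \ge 19$, and the pairs $(z,a)$ have $\Delta_1 \ge 21$.

As for (M3), two vertices of direction $0$ have $\Delta_0 = 0$ and different widths. Two vertices $a_{ij}$, $a_{i'j'}$ have $|\Delta_1| \ge 10$ if $i \neq i'$, and $\Delta_0 = -\Delta_2 \neq 0$ if $i = i'$. The vertices $b_{ij}$ are treated in the same way, with the coordinates $1$ and $2$ exchanged. Every strict inequality used here holds with a margin of at least $1$.

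We will magnify the model by the factor
\[
\nu = d \Big/ \sum_v \gamma_v \ell_v.
\]
Fix $0 < \varepsilon < 1/20$ with $\varepsilon \sum \gamma_v < 1$. The next lemma chooses the widths $N_v$ and the Euler characteristics $N_v\pi_v/2$ of the bands.

\begin{lemma}
\label{lem:numbers}
There are constants $K, C > 0$ with the following property. For all large $d$ and all $0 \le \chi < d$, there are integers $N_v$ and $\pi_v$ such that $N_v+\pi_v$ is odd, $|\pi_v| \le C$, and
\begin{gather}
\sum_v \gamma_v N_v = d, \qquad \sum_v \gamma_v \frac{N_v \pi_v}{2} = \chi, \label{eq:exact} \\
\Big| \frac{N_v}{\nu} - \ell_v \Big| < \varepsilon, \qquad \Big| \frac{N_v\pi_v}{2K\nu} - \theta_v \Big| < \varepsilon. \label{eq:approx}
\end{gather}
\end{lemma}

\begin{proof}
We treat the two parities of $d$ separately. For large $K$, choose integers $\pi_v = 2K\theta_v/\ell_v + o(K)$ subject to two conditions. The first is that each tree contains vertices $v$, $v'$, $v''$ for which $\pi_v - \pi_{v'}$ and $\pi_v - \pi_{v''}$ are coprime. By the prime number theorem we can make $|\pi_v - \pi_{v'}|$ prime, and then it suffices to change $\pi_{v''}$ by at most $1$. The second condition is that $\sum \gamma_v(\pi_v+1) \equiv d$ modulo $2$. We arrange it at a fourth vertex of a tree on which $\gamma$ is odd.

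The entries of $\gamma$ are constant on each tree and have no common divisor. So the first condition implies that the vectors $(\gamma_v, \gamma_v\pi_v)$ generate $\ZZ^2$. After the substitution $N_v = \pi_v+1+2g_v$, the equations \eqref{eq:exact} prescribe the values of $\sum \gamma_v g_v$ and $\sum \gamma_v \pi_v g_v$. These values are integers, the first one by the second condition. Hence \eqref{eq:exact} has an integral solution with the required parities.

Put $N_v = \nu \lambda_v$. Over the real numbers, \eqref{eq:exact} becomes
\[
\sum_v \gamma_v \lambda_v = \sum_v \gamma_v \ell_v, \qquad \sum_v \gamma_v \frac{\pi_v}{2K} \lambda_v = \frac{\chi}{K\nu}.
\]
As $K \to \infty$, the second equation tends to $\sum \gamma_v (\theta_v/\ell_v) \lambda_v = 0$, uniformly in $d$ and $\chi$. The limit system is solved by $\lambda = \ell$. It has rank two, since the $\theta_v$ take both signs. So we can fix $K$ so large that there is always a real solution satisfying \eqref{eq:approx} with $\varepsilon/2$ in place of $\varepsilon$.

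The integral solutions with the required parities form a coset of a fixed lattice, of full rank in the space of homogeneous solutions. One of them therefore lies at bounded distance from the real solution $\nu\lambda$. For large $d$ it satisfies \eqref{eq:approx}.
\end{proof}

From now on, the constants implied by $O(\ )$ are independent of $d$ and $\chi$, and $d$ is large.

We define a band $\E_v = \E(c_v, u^v, N_v)$ for each vertex, with the direction $c_v$ of the model. For $v = y_i$ or $z_j$, let $u^v_1$ and $u^v_2$ be integers nearest to $\nu$ times the coordinates of the model centre. For $a = a_{ij}$ and $b = b_{ij}$, let $u^a_2$ be an integer nearest to $\nu(10j-1)$, and put
\[
u^a_1 = u^{y_i}_1, \qquad u^b_1 = u^a_1 + N_a, \qquad u^b_2 = u^{z_j}_2 - N_b.
\]
These three equations say that the equalities in (M1) hold exactly. For every $v$, determine $u^v_0$ by
\[
|u^v| = (3 - N_v - \pi_v)/2.
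\]
The right side is an integer, and $\chi(\E_v) = N_v\pi_v/2$.

The coordinates of the centre of $\E_v$ add up to $(3-\pi_v)/2 = O(1)$. Hence each coordinate differs from $\nu$ times its model value by at most $2\varepsilon\nu + O(1)$. So the bands satisfy (M1)--(M3), and the strict inequalities hold with a margin of at least $\nu/2$. Lemma \ref{lem:ext} gives the following.

\begin{proposition}
\label{prop:bands}
We have $\Hom_T(\E_v,\E_v) = \CC$, and $\Ext^1_T(\E_v,\E_w) = \CC$ for each arrow $v \to w$. All other groups $\Ext^i_T(\E_v,\E_w)$ vanish. Moreover, for $v \neq w$ and $0 \le r < \nu/2$, we have $\Hom_T(\E_v, \E_w\{r\}) = 0$, and $\sigma^r$ is injective on $\Ext^1_T(\E_v,\E_w)$.
\end{proposition}

\subsection{From representations to sheaves}
We use the familiar construction by universal extensions, compare \cite{ringel}. Order the vertices so that $v<w$ for each arrow $v \to w$. By descending induction, define equivariant sheaves $\PC_v$ as extensions
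\[
0 \to \bigoplus_{v \to w} \PC_w \to \PC_v \to \E_v \to 0,
\]
where the component of the class in $\Ext^1_T(\E_v,\PC_w)$ lifts a generator of $\Ext^1_T(\E_v,\E_w)$. Such lifts exist because $\Ext^2_T$ vanishes between the bands. For a representation $V$ of $Q$, let $\Phi(V)$ be the cokernel of the map
\[
\bigoplus_{v \to w} V_v \otimes \PC_w \to \bigoplus_v V_v \otimes \PC_v
\]
which is the difference of the maps induced by $\PC_w \subset \PC_v$ and by $V_v \to V_w$.

For the simple representation at $v$, this map is injective with cokernel $\E_v$. By induction on the length, it is injective for every $V$. So $\Phi$ is exact, it takes families to flat families, and $\Phi(V)$ is an iterated extension of bands. In particular $\Phi(V)$ is pure. The non-split representation of length two attached to an arrow $v \to w$ goes to the chosen generator of $\Ext^1_T(\E_v,\E_w)$. By Proposition \ref{prop:bands}, $\Phi$ is then bijective on all extension groups between simple representations. By the five lemma it is fully faithful.

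Let $W$ be a representation with $W_v = 0$, and let $0 \le r < \nu/2$. Then
\begin{equation}
\label{eq:robust}
\Hom_T(\E_v, \Phi(W)\{r\}) = 0, \quad \text{and $\sigma^r$ is injective on $\Ext^1_T(\E_v, \Phi(W))$}.
\end{equation}
Both statements follow from Proposition \ref{prop:bands} by induction on the length of $W$. For the second, note that the first makes $\Ext^1_T(\E_v, \Phi(-)\{r\})$ left exact on such representations.

\subsection{Stability}
We first show that a subsheaf of a sum of copies of one band, whose Euler characteristic is not too negative, is close to a direct summand.

\begin{lemma}
\label{lem:close}
Let $\E = \E_v$, let $W$ be a vector space of dimension $\gamma_v$, and let $\G \subset W \otimes \E$ be an equivariant subsheaf. There is a subspace $U \subset W$ such that the number
\[
\delta = \dim(U)\, \chi(\E) - \chi(\G)
\]
has the following properties.
\begin{enumerate}
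\item We have $\delta \ge 0$. If $U = W$, then $\delta \ge \mult\big((W \otimes \E)/\G\big)$.
\item If $\delta = O(\nu)$, then $\sigma^r \G \subset U \otimes \E$ and $\sigma^r(U \otimes \E) \subset \G$ for some $r = O(\sqrt\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c$, $N$, $\pi$ for $c_v$, $N_v$, $\pi_v$. The layers of $\E$ are strips $S_0, \dots, S_{N-1}$, and
\[
\chi(S_s) = s_0 - s, \qquad \text{where } s_0 = (N+\pi-1)/2 = N/2 + O(1).
\]
The layer $\G_s$ is an equivariant subsheaf of $W \otimes S_s$. So its saturation is $U_s \otimes S_s$ for a subspace $U_s \subset W$. Let $l_s$ be the length of $(U_s \otimes S_s)/\G_s$. Multiplication by $x_c$ shows that $U_s \subset U_{s+1}$. Take $U = U_{s_0}$. Since $\chi(\G) = \sum_s \big( \dim(U_s)(s_0-s) - l_s \big)$, we get
\[
\delta = \sum_s |\dim U_s - \dim U| \cdot |s - s_0| + \sum_s l_s.
\]
This proves (1).

The indices $s$ with $U_s \neq U$ form an initial segment and a final segment, of lengths $m^-$ and $m^+$. They contribute at least $m^-s_0/2$ and $m^+(N-1-s_0)/2$ to $\delta$. So $m^\pm = O(1)$ under the hypothesis of (2). Put $\rho = \lceil \sqrt\delta\, \rceil$ and $r = m^- + m^+ + \rho$.

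The last $m^+$ layers of $\G$ are killed by $x_c^r$, and the others lie in $U \otimes \E$. This gives the first inclusion. For the second, consider the layer $U \otimes S_s$. It is killed by $\sigma^r$ if $s+r \ge N$. Otherwise, the interval $[s+m^-, s+r]$ contains at least $\rho+1$ layers, so $l_{s'} \le \rho$ for some $s'$ in this interval. We have $U \subset U_{s'}$. The sheaf $(U_{s'} \otimes S_{s'})/\G_{s'}$ is supported at the two fixed points of $L_c$, so it is killed by $(\sigma/x_c)^\rho$. Thus the monomial $x_c^{s'-s}(\sigma/x_c)^\rho$ sends $U \otimes S_s$ into $\G$. It divides $\sigma^r$, which gives the second inclusion.
\end{proof}

\begin{proposition}
\label{prop:stable}
If $d$ is large, then for every $\theta$-stable representation $V$ of dimension $\gamma$, the sheaf $\F = \Phi(V)$ is stable and has Hilbert polynomial $dm+\chi$.
\end{proposition}

\begin{proof}
The Hilbert polynomial is given by \eqref{eq:exact}. As $d$ and $\chi$ are coprime, it suffices to prove semi-stability. Suppose that it fails. The maximal destabilizing subsheaf $\G$ is equivariant, and
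\begin{equation}
\label{eq:destab}
\chi(\G) > \frac{\chi}{d} \mult(\G) \ge 0.
\end{equation}

Let $V^{\ge v}$ and $V^{>v}$ be the subrepresentations of $V$ formed by the spaces at the indicated vertices. Put
\[
\G^{\ge v} = \G \cap \Phi(V^{\ge v}), \qquad \G^{>v} = \G \cap \Phi(V^{>v}), \qquad \G_v = \G^{\ge v}/\G^{>v} \subset V_v \otimes \E_v.
\]
Lemma \ref{lem:close} gives subspaces $U_v \subset V_v$ and numbers $\delta_v \ge 0$ such that
\begin{equation}
\label{eq:defect}
\chi(\G) = \sum_v \dim(U_v)\, \chi(\E_v) - \sum_v \delta_v.
\end{equation}
Since $\chi(\G) > 0$ and $\chi(\E_v) = O(\nu)$, we have $\delta_v = O(\nu)$. So there is one exponent $r = O(\sqrt\nu)$ for which both inclusions of Lemma \ref{lem:close}(2) hold at every vertex.

We claim that $U = (U_v)$ is a subrepresentation. We prove by descending induction on $v$ that $U^{\ge v}$ is a subrepresentation, and that $\sigma^{r'} \G^{\ge v} \subset \Phi(U^{\ge v})$ for some $r' = O(\sqrt\nu)$. All exponents below are $O(\sqrt\nu)$, hence smaller than $\nu/2$, so \eqref{eq:robust} applies to them.

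Assume that $U^{>v}$ is a subrepresentation and that $\sigma^{r'}\G^{>v} \subset \Phi(U^{>v})$. Put $W = V^{>v}/U^{>v}$, and consider the extension
\begin{equation}
\label{eq:extension}
0 \to \Phi(W) \to \Phi(V^{\ge v}/U^{>v}) \to V_v \otimes \E_v \to 0.
\end{equation}
Let $\xi \in \Ext^1_T(U_v \otimes \E_v, \Phi(W))$ be the restriction of its class. By the induction hypothesis, multiplication by $\sigma^{r'}$ on $\G^{\ge v}$ induces a map
\[
\psi \colon \G_v \to \Phi(V^{\ge v}/U^{>v})\{r'\}.
\]
Composing it with $\sigma^r \colon U_v \otimes \E_v \to \G_v\{r\}$, we obtain a lift of
\[
\sigma^{r+r'} \colon U_v \otimes \E_v \to V_v \otimes \E_v\{r+r'\}
\]
to the twisted middle term of \eqref{eq:extension}. Therefore $\sigma^{r+r'}\xi = 0$, and $\xi = 0$ by \eqref{eq:robust}. Since $\Phi$ is exact and fully faithful, the corresponding extension of representations splits over $U_v$. This means that each arrow $v \to w$ maps $U_v$ into $U_w$. So $U^{\ge v}$ is a subrepresentation.

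Let $\bar\psi \colon \G_v \to \Phi(V^{\ge v}/U^{\ge v})\{r'\}$ be the map induced by $\psi$. Its composite with $\sigma^r \colon U_v \otimes \E_v \to \G_v\{r\}$ takes values in $\Phi(W)\{r+r'\}$, so it is zero by \eqref{eq:robust}. Multiplication by $\sigma^{2r}$ on $\G_v$ factors through a twist of this map $\sigma^r$, because $\sigma^r\G_v \subset U_v \otimes \E_v$. Hence $\sigma^{2r}\bar\psi = 0$, that is, $\sigma^{r'+2r}\G^{\ge v} \subset \Phi(U^{\ge v})$. This completes the induction and proves the claim.

There are now three cases. If $U = 0$, then $\chi(\G) \le 0$ by \eqref{eq:defect}. If $U$ is proper and non-zero, then $\theta(U) \le -1$, and \eqref{eq:defect} and \eqref{eq:approx} give
\[
\chi(\G) \le K\nu \Big( \theta(U) + \varepsilon \sum_v \gamma_v \Big) < 0.
\]
If $U = V$, then \eqref{eq:defect} and Lemma \ref{lem:close}(1) give
\[
\chi(\F/\G) = \sum_v \delta_v \ge \mult(\F/\G) \ge \frac{\chi}{d}\mult(\F/\G).
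\]
Each case contradicts \eqref{eq:destab}. The constants used do not depend on $V$, $\G$ or $\chi$, so one lower bound on $d$ serves for all of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}
Let $\alpha$ be the diagram of $\bigoplus_v \E_v^{\oplus \gamma_v}$. Apply the functor of \ref{enlarging}, followed by $\Phi$, to the universal representation on $X$. By Proposition \ref{prop:stable} we obtain a morphism $X \to Y_\alpha$. It is injective, because both functors are fully faithful. Both functors preserve the Euler form, so
\[
\dim Y_\alpha = 1 - \langle \alpha, \alpha \rangle = \dim X.
\]
The variety $X$ is projective, and $Y_\alpha$ is smooth and connected by Proposition \ref{prop:connected}. So the morphism is bijective. By Zariski's main theorem it is an isomorphism. \qed

\end{document}
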